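\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\renewcommand\P{\mathbb{P}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Oka complements of countable sets via shears]{Oka complements of countable sets \\ via polynomial shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kusakabe's theorem that the complement of a tame closed countable set in $\C^{n}\ (n>1)$ with a discrete derived set is Oka.
The approximating maps are built directly by composing polynomial shears, and the Oka-Weil theorem is the only result quoted.
The hypothesis on the derived set turns out to be unnecessary.
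\end{abstract}

\maketitle

\section{Introduction}

One calls a complex manifold $Y$ \emph{Oka} when it has the convex approximation property: for every compact convex set $K\subset\C^{m}\ (m\in\N)$, every holomorphic map from a neighborhood of $K$ to $Y$ is a uniform limit on $K$ of entire maps $\C^{m}\to Y$.
For $Y=\C^{n}$ this property is a special case of the Oka-Weil theorem.
The general theory is presented in \cite{Forstneric2017}.

Removing a closed discrete set from $\C^{n}\ (n>1)$ can destroy the Oka property, by an example of Rosay and Rudin \cite[Theorem 4.5]{Rosay1988}.
Forstneri\v{c} and Prezelj showed that this does not happen when the discrete set is tame \cite[Theorem 1.6]{Forstneric2002}.
Kusakabe \cite{Kusakabe2020} extended the notion of tameness to sets with accumulation points.

\begin{definition}
Let $S\subset\C^{n}$ be closed and countable.
We say that $S$ is \emph{tame} if, for some $\varphi\in\Aut\C^{n}$, at least one point of $\P^{n}\setminus\C^{n}$ lies outside the closure of $\varphi(S)$ in $\P^{n}$.
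\end{definition}

His main theorem \cite[Theorem 1.2]{Kusakabe2020}, which led to the first non-elliptic Oka manifolds, is the following statement under the additional hypothesis that the derived set of $S$ is discrete.

\begin{theorem}
\label{theorem:main}
If $n>1$ and $S\subset\C^{n}$ is a tame closed countable set, then $\C^{n}\setminus S$ is Oka.
\end{theorem}

The earlier approaches all pass through a general criterion for the Oka property.
The original proof uses an automorphism and an exponential covering to reduce to the theorem of Forstneri\v{c} and Prezelj, and concludes by the localization principle \cite[Theorem 1.4]{Kusakabe2021}.
Both of these results rest on the Oka principle and on the gluing of sprays.
For compact $S$, one can instead invoke the later theorem that compact polynomially convex sets have Oka complements \cite{Kusakabe2024,Forstneric2020}.
Its proofs combine Anders\'en-Lempert theory and attracting basins with the characterization of Oka manifolds by sprays.
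Most recently, An, Du, Guo, Wang and Xie showed that strongly dominable manifolds are Oka \cite[Theorem 1.4]{An2026}.
This reduces Theorem \ref{theorem:main} to the construction of a dominating map at each point, at the price of a long approximation and gluing argument.

In Section \ref{section:proof} we prove Theorem \ref{theorem:main} from the definition, using none of these results.
The idea is as follows.
Suppose that $S$ is compact and that a polynomial map $f$ avoids $S$ on a compact convex set $K\ni0$.
Because $S$ is countable, the union of the graph of $f|_{K}$ and $L\times S$ is polynomially convex for \emph{every} compact convex set $L\supset K$, even if $f(L)$ meets $S$.
This gives automorphisms $\Phi_{x}$ of $\C^{n}$, polynomial in $x$, which carry $f(0)$ close to $f(x)$ for $x\in K$ and whose inverses hardly move $S$ for $x\in L$.
Then $x\mapsto\Phi_{x}(f(0))$ approximates $f$ on $K$ and avoids $S$ on all of $L$.
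One more shear takes care of an unbounded tame set.

The individual techniques are known.
Lemma \ref{lemma:convex} is a form of the classical fact that countable sets are polar.
The construction of $\Phi_{x}$ is an elementary instance of the Anders\'en-Lempert method \cite{Andersen1990,Andersen1992,Forstneric1993} with parameters \cite{Kutzschebauch2005}.
It is closest to the transport lemma of Du, Guo, Wang and Xie \cite[Lemma 3.1]{Du2026}, which uses vector fields of the same kind.
Moving a tame set by a shear goes back to \cite{Rosay1988}, and Forstneri\v{c} and Ritter \cite{Forstneric2014} used automorphisms to approximate maps from low-dimensional sources into complements of convex sets.
In \cite{Kusakabe2024,Forstneric2020,Du2026}, the graph and the obstacle lie over the same parameter set, and the outcome is a spray.
Our contribution is to place a countable obstacle over the larger set $L$, so that the outcome is the required approximation itself.

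\section{Proof of the Theorem}
\label{section:proof}

We use the Oka-Weil theorem in the following form.
Approximation on a neighborhood follows from the usual statement, since a compact polynomially convex set has a basis of compact polynomially convex neighborhoods.

\begin{theorem}[{cf. \cite[\S 2.7]{Hormander1990}}]
\label{theorem:Oka-Weil}
Let $Z$ be a compact polynomially convex set in a complex Euclidean space.
Every function holomorphic near $Z$ is a uniform limit of polynomials on some neighborhood of $Z$.
\end{theorem}

Norms and distances are Euclidean, $\dist(\cdot,\emptyset)=\infty$, and $e_{1},\ldots,e_{n}$ is the standard basis of $\C^{n}$.
In the first lemma we allow $m=0$ and $n=1$.

\begin{lemma}
\label{lemma:convex}
Let $L\subset\C^{m}$ be compact and convex, $X\subset L\times\C^{n}$ be compact and polynomially convex, and $E\subset\C^{n}$ be compact and countable.
Then $Z=X\cup(L\times E)$ is polynomially convex.
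\end{lemma}

\begin{proof}
We may assume that $E=\{s_{1},s_{2},\ldots\}$ is nonempty, with repetitions allowed.
Let $(a,b)\notin Z$.
If $a\notin L$, a polynomial on $\C^{m}$ separates $(a,b)$ from $Z$.
Otherwise $b\notin E$, and the affine functions
\[
\ell_{j}(z)=\langle z-s_{j},b-s_{j}\rangle/|b-s_{j}|^{2}
\]
satisfy $\ell_{j}(s_{j})=0$ and $\ell_{j}(b)=1$.
Since $\dist(b,E)>0$, they have a common bound $C\geq1$ on $Z$.
Take a polynomial $P$ with $P(a,b)=1$ and $|P|\leq1/(2C)$ on $X$, and let $M\geq1$ be a bound for $|P|$ on $Z$.
The open sets $\{|\ell_{j}|^{2^{-j}}<1/(2CM)\}$ cover $E$, so the first $J$ of them do for some $J$.
Hence the function
\[
u=|P|\prod_{j=1}^{J}|\ell_{j}|^{2^{-j}}
\]
is at most $1/2$ both on $X$ and on $L\times E$, whereas $u(a,b)=1$.
As $u^{2^{J}}$ is the modulus of a polynomial, $(a,b)$ is not in the polynomial hull of $Z$.
\end{proof}

From now on $n>1$.
The next lemma provides automorphisms that are close to a small translation near one set and close to the identity near another.

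\begin{lemma}
\label{lemma:translation}
Let $A,B\subset\C^{m}\times\C^{n}$ be disjoint compact sets whose union is polynomially convex.
There exists $\delta>0$ with the following property.
For every $\eta>0$ there are automorphisms $T_{y,w}\in\Aut\C^{n}\ (y\in\C^{m},\ w\in\C^{n})$, with $T_{y,w}(z)$ polynomial in $(y,w,z)$, and a number $\rho>0$ such that for $|w|\leq\rho$
\begin{enumerate}
\item $|T_{y,w}(z)-z-w|\leq\eta|w|$ if $\dist((y,z),A)\leq\delta$, and
\item $|T_{y,w}^{-1}(z)-z|\leq\eta|w|$ if $\dist((y,z),B)\leq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A_{\delta}$ and $B_{\delta}$ for the closed $\delta$-neighborhoods of $A$ and $B$.
By Theorem \ref{theorem:Oka-Weil} and the Cauchy estimates, there is $\delta>0$ such that polynomials $Q(y,z)$ approximate $1$ on $A_{\delta}$ and $0$ on $B_{\delta}$ arbitrarily well, together with first derivatives.
For each $i=1,\ldots,n$ choose an index $j\neq i$ and set
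\[
V_{i}=\frac{\partial(z_{j}Q)}{\partial z_{j}}\,e_{i}-\frac{\partial(z_{j}Q)}{\partial z_{i}}\,e_{j}.
\]
Note that $Q=1$ gives $V_{i}=e_{i}$, and $Q=0$ gives $V_{i}=0$.
Thus we can fix $Q$ so that $V=\sum_{i}w_{i}V_{i}$ satisfies $|V-w|\leq\eta|w|/2$ on $A_{\delta}$ and $|V|\leq\eta|w|/2$ on $B_{\delta}$ for all $w$.

Powers of linear forms span the polynomials in $z$, so $z_{j}Q$ is a finite sum of terms $c(y)\lambda(z)^{d}$ with $c$ a polynomial, $\lambda$ a linear form and $d\geq1$.
The contribution of such a term to $V$ is
\[
W=w_{i}\,d\,c(y)\lambda(z)^{d-1}\bigl(\lambda(e_{j})e_{i}-\lambda(e_{i})e_{j}\bigr).
\]
Since $W$ depends on $z$ only through $\lambda(z)$ and $\lambda(W)=0$, the shear $z\mapsto z+W$ is an automorphism with inverse $z\mapsto z-W$.
Let $T_{y,w}$ be the composition of all these shears in a fixed order.
Each $W$ is linear in $w$, so the chain rule gives
\[
T_{y,w}^{\pm1}(z)=z\pm V+O(|w|^{2})\quad(w\to0)
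\]
uniformly for $(y,z)\in A_{\delta}\cup B_{\delta}$.
This yields (1) and (2) for small $\rho$.
\end{proof}

\begin{lemma}
\label{lemma:compact}
Let $0\in K\subset L\subset\C^{m}$ be compact convex sets, $E\subset\C^{n}$ be compact and countable, and $f:\C^{m}\to\C^{n}$ be a polynomial map with $f(K)\cap E=\emptyset$.
For every $\varepsilon>0$ there is a polynomial map $g:\C^{m}\to\C^{n}$ such that $|g-f|\leq\varepsilon$ on $K$ and $g(L)\cap E=\emptyset$.
\end{lemma}

\begin{proof}
The graph $A=\{(x,f(x)):x\in K\}$ is polynomially convex, being cut out of $K\times\C^{n}$ by polynomial equations, and it is disjoint from $B=L\times E$.
By Lemma \ref{lemma:convex}, we may apply Lemma \ref{lemma:translation} to $A$ and $B$.
With $\delta$ as there, we may assume that $\varepsilon<\min\{\delta,\dist(f(0),E)\}$.

For $N\in\N$ and $x\in\C^{m}$, put $x_{k}=kx/N$ and $w_{k}=f(x_{k})-f(x_{k-1})$.
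Since $f$ is Lipschitz on $L$, there is $C>0$, independent of $N$, such that $|w_{k}|\leq C/N$ for $x\in L$ and $1\leq k\leq N$.
Take $T_{y,w}$ and $\rho$ for $\eta=\varepsilon/C$, and then fix $N\geq C/\rho$.
Define
\[
p_{0}=f(0),\qquad p_{k}=T_{x_{k-1},w_{k}}(p_{k-1})\quad(k=1,\ldots,N),\qquad g(x)=p_{N}.
\]
Then $g$ is a polynomial map.

Let $x\in K$.
We claim that $|p_{k}-f(x_{k})|\leq k\varepsilon/N$, which is clear for $k=0$.
If it holds for $k-1$, then $(x_{k-1},p_{k-1})$ is within $\delta$ of $A$.
So (1) gives $|p_{k}-p_{k-1}-w_{k}|\leq\varepsilon/N$, and the claim holds for $k$.
For $k=N$ it reads $|g(x)-f(x)|\leq\varepsilon$.

Now suppose that $x\in L$ and $g(x)=s\in E$.
We claim that $|p_{k}-s|\leq(N-k)\varepsilon/N$, which is clear for $k=N$.
If it holds for some $k\geq1$, then $(x_{k-1},p_{k})$ is within $\delta$ of $B$.
So (2) gives $|p_{k-1}-p_{k}|\leq\varepsilon/N$, and the claim holds for $k-1$.
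For $k=0$ it reads $|f(0)-s|\leq\varepsilon$, contrary to the choice of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
After applying an automorphism, we may assume that the closure of $S$ in $\P^{n}$ omits the point at infinity of the $z_{n}$-axis.
Then the projection $\pi(z)=(z_{1},\ldots,z_{n-1})$ is proper on $S$.

We first show that Lemma \ref{lemma:compact} holds with $S$ in place of $E$.
Let $K$, $L$, $f$ and $\varepsilon$ be as there, with $f(K)\cap S=\emptyset$.
As $S$ is countable, there is a closed ball $D\subset\C^{n-1}$ that contains the $\varepsilon$-neighborhood of $\pi(f(K))$ and whose boundary misses $\pi(S)$.
The set $S_{0}=S\cap\pi^{-1}(D)$ is compact, so Lemma \ref{lemma:compact} gives a polynomial map $g$ with $|g-f|\leq\varepsilon/2$ on $K$ and $g(L)\cap S_{0}=\emptyset$.
By the choice of $D$, the set
\[
S_{1}=\{s\in S\setminus S_{0}:\pi(s)\in\pi(g(L))\}
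\]
is also compact.
Choose $R>0$ with $|g(x)-s|\leq R$ for all $x\in L$ and $s\in S_{1}$.
The disjoint union $D\cup\pi(S_{1})$ is polynomially convex by Lemma \ref{lemma:convex} with $m=0$.
Hence Theorem \ref{theorem:Oka-Weil} gives a polynomial $h$ on $\C^{n-1}$ such that
\[
|h|<\min\{\varepsilon/2,\dist(g(L),S_{0})\}\ \text{ on }D,\qquad|h|>R\ \text{ on }\pi(S_{1}).
\]
Set $G=g+(h\circ\pi\circ g)e_{n}$.
Since $\pi(g(K))\subset D$, we have $|G-f|\leq\varepsilon$ on $K$.
If $G(x)=s\in S$ for some $x\in L$, then $\pi(s)=\pi(g(x))$.
It follows that $s\in S_{0}\cup S_{1}$ and $|h(\pi(s))|=|g(x)-s|$, which the choice of $h$ excludes.
Thus $G(L)\cap S=\emptyset$, as required.

Finally, let $f_{0}$ be a holomorphic map from a neighborhood of a compact convex set $K_{0}\subset\C^{m}$ to $\C^{n}\setminus S$, and let $\varepsilon_{0}>0$.
By a translation and Theorem \ref{theorem:Oka-Weil}, we may assume that $0\in K_{0}$ and that $f_{0}$ is a polynomial map with $f_{0}(K_{0})\cap S=\emptyset$.
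Exhaust $\C^{m}$ by concentric closed balls $K_{1}\subset K_{2}\subset\cdots$ containing $K_{0}$.
Using what we have just shown, choose inductively, for $j\geq0$, numbers
\[
0<\varepsilon_{j+1}<\tfrac{1}{2}\min\{\varepsilon_{j},\dist(f_{j}(K_{j}),S)\}
\]
and polynomial maps $f_{j+1}$ with $|f_{j+1}-f_{j}|\leq\varepsilon_{j+1}$ on $K_{j}$ and $f_{j+1}(K_{j+1})\cap S=\emptyset$.
The $f_{j}$ converge locally uniformly to an entire map $F$ with $|F-f_{j}|\leq2\varepsilon_{j+1}$ on $K_{j}$.
Therefore $F(K_{j})\cap S=\emptyset$ for every $j$, and $|F-f_{0}|<\varepsilon_{0}$ on $K_{0}$.
\end{proof}

\end{document}
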